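# Local projection operators for any number of solitons in the quantized representation of integrable evolution equations

Claude

*Autonomous unpublished manuscript*

**Abstract**

In Zarmi's quantized representation, soliton solutions are the eigenvalues of an operator on a Fock space, and a local polynomial in this operator annihilates the single-soliton states. The representation is extended here to the Kaup-Kupershmidt equation, for which it had been considered impossible. Local operators that annihilate all states with at most $N$ solitons are constructed for every $N$. Their lowest scaling weight is shown to be $\lceil 3(N+1)^2/2\rceil$ for the Sawada-Kotera equation, where it is attained by a unique operator, a Pfaffian. It is $\lfloor 3(N+1)(N+3)/4\rfloor$ for the bidirectional KdV equation, and $3N^2/2+O(N)$ for the Kaup-Kupershmidt equation. The lower bounds come from soliton resonances.

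---

The soliton solutions of the KdV equation,

$$u_t=6uu_x+u_{xxx}, \tag{1}$$

are generated by Hirota's formula [1],

$$u=2\partial^2\log f,\qquad f=\sum_{S\subset\{1,\dots,n\}}\ \prod_{a\in S}e_a\prod_{\substack{a<b\\ a,b\in S}}V(k_a,k_b). \tag{2}$$

Here $V(k_1,k_2)=(k_1-k_2)^2/(k_1+k_2)^2$, and $e_a$ is a positive multiple of $\varphi(k_a)=\exp(k_ax+k_a^3t)$. Both $\partial$ and a prime denote $\partial_x$. Zarmi [2], whose wave numbers are half of those used here, replaced Eq. (2) by operators on a Fock space of bosons or fermions:

$$F=\sum_{r\ge0}\frac1{r!}\sum_{k_1,\dots,k_r}\ \prod_{i}\varphi(k_i)\hat N_{k_i}\prod_{i<j}V(k_i,k_j),\qquad U=2\partial^2\log F. \tag{3}$$

There is one mode, with number operator $\hat N_k$, for each $k>0$. The occupation-number states are taken to be orthonormal. A state in which distinct modes $k_1,\dots,k_n$ have occupation numbers $\ell_a\geq1$ will be called an $n$-soliton state. Since $V(k,k)=0$, it is an eigenstate of $U$. The eigenvalue is Eq. (2) with $e_a=\ell_a\varphi(k_a)$, so $U$ obeys Eq. (1).

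The "special polynomial" [2, 3]

$$u^3+uu''-(u')^2 \tag{4}$$

yields a local operator that annihilates the single-soliton states. It is called a projection operator in [2]. That work leaves two limitations. Its projection operators only distinguish one soliton from many, and it concludes that the Kaup-Kupershmidt equation has no quantized representation. Both are removed below.

Call a polynomial $P$ in $u,u',u'',\dots$, with constant coefficients, **$N$-special** if $P[U(t,x)]$ annihilates every state with at most $N$ solitons, for all $t$ and $x$. The scaling weight of $u^{(l)}$ is $l+2$, and the weight of a polynomial is the largest weight of its monomials. The bidirectional KdV equation is of second order in time. There $P$ may also contain $v=2\partial\partial_t\log f$, which obeys $v'=u_t$, and $v^{(l)}$ has weight $l+3$. Let $W(N)$ be the lowest weight of a nonzero $N$-special polynomial. Throughout,

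$$m=N+1 .$$

**Theorem.** *Let $N\ge0$.*

*(a) For the Sawada-Kotera equation, $W(N)=\lceil 3m^2/2\rceil$. Up to a factor, there is exactly one $N$-special polynomial of this weight, a Pfaffian $R_N$. For each $t$, the common kernel of the operators $R_N[U(t,x)]$, $x\in\mathbb R$, is the closed span of the states with at most $N$ solitons.*

*(b) For the bidirectional KdV equation, $W(N)=\lfloor 3m(m+2)/4\rfloor$. This weight is attained by a block Hankel determinant.*

*(c) The Kaup-Kupershmidt equation has a quantized representation, with two-particle couplings, on the Fock space of Eq. (3). It has Pfaffians $R_N$ with the kernel described in (a), and*

$$\lceil 3m^2/2\rceil\le W(N)\le\lceil 3m^2/2\rceil+3m .$$

Two tools are introduced first, in the setting of Eq. (1). They apply without change to the Sawada-Kotera and Kaup-Kupershmidt equations.

On Eq. (2), $\partial$ acts as $\sum_a k_ae_a\,\partial/\partial e_a$, so $P[u]$ is a rational function of the $k_a$ and $e_a$. If the $k_a$ are linearly independent over $\mathbb Q$, the functions $\exp(k_ax)$ are algebraically independent. Such wave numbers are dense. Hence $P$ is $N$-special exactly when this rational function vanishes identically for $n=N$, and complex values of $k_a$ and $e_a$ may then be used. Rescaling the $k_a$ shows that each component of $P$ of fixed weight is also $N$-special.

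Let $P\neq0$ be $N$-special and homogeneous of weight $w$. Let $P_0$ be its part of lowest degree, $d$, in the variables $u^{(l)}$. Denote by $\Gamma_n(c,k)$ the value of $P_0$ on a superposition of $n$ waves,

$$u^{(l)}=\sum_{a=1}^n c_ak_a^l. \tag{5}$$

The limit of small $e_a$ gives $\Gamma_N=0$. On the other hand, Eq. (5) produces arbitrary values of $u,\dots,u^{(n-1)}$. Thus there is a least $n$ with $\Gamma_n\ne0$, and $n\ge m$. In particular, no nonzero polynomial vanishes on all soliton solutions.

**Lemma 1.** *For this least $n$ there is a polynomial $g(c,k)$ such that*

$$\Gamma_n=c_1\cdots c_n\prod_{a<b}(k_a-k_b)^2\,g,\qquad w\ge n(n+1)+\deg_kg. \tag{6}$$

*Equality holds only if $d=n$.*

*Proof.* Since $\Gamma_{n-1}=0$, $\Gamma_n$ vanishes at $c_a=0$. Two waves $(c_1,k+h)$ and $(c_2,k)$ differ by $O(h^2)$ from the single wave $(c_1+c_2,\ k+hc_1/(c_1+c_2))$. Hence $\Gamma_n=O(h^2)$. Finally, $\Gamma_n$ has degree $d\ge n$ in $c$ and degree $w-2d$ in $k$. ∎

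The second tool produces special polynomials. Soliton solutions are expanded in powers of $e_1,\dots,e_n$, and $O(e)$ stands for a series without constant term. On such series $\partial$ is invertible, and $\partial^{-1}$ only rescales each monomial.

**Lemma 2.** *Let $I$ be a set of $m$ positive integers. For $i,j\in I$, let $y_i$ and $K_{ij}=-K_{ji}$ be homogeneous differential polynomials of weights $i$ and $i+j$. Suppose that on every soliton solution*

$$y_i=\sum_ak_a^i\eta_a,\qquad K_{ij}=\sum_{a,b}k_a^ik_b^jM_{ab}, \tag{7}$$

*where, with a constant $\gamma>0$,*

$$\eta_a=\gamma e_a\,(1+O(e)),\qquad M_{ab}=-M_{ba}=\gamma^2e_ae_b\left(\frac{k_b-k_a}{k_b+k_a}+O(e)\right). \tag{8}$$

*With $I$ in increasing order, set*

$$R_N=\operatorname{Pf}(K)\quad(m\text{ even}),\qquad R_N=\operatorname{Pf}\begin{pmatrix}0&y\\-y^T&K\end{pmatrix}\quad(m\text{ odd}). \tag{9}$$

*Then $R_N$ is $N$-special and has weight $\sum_{i\in I}i$. On every solution with more than $N$ solitons, it is positive for all sufficiently negative $x$.*

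*Proof.* Let $k_1<\dots<k_n$. The minor summation formula [4] reads

$$\operatorname{Pf}(TMT^T)=\sum_S\det(T_S)\operatorname{Pf}(M_S),$$

where $T_S$ runs over the maximal square submatrices of $T$, and $M_S$ is the corresponding principal submatrix of $M$. Schur's identity [5] states that the Pfaffian of $(k_b-k_a)/(k_b+k_a)$ is the product of its entries above the diagonal. Apply both with $T_{ia}=k_a^i$. For odd $m$, add an index $0$ with $M_{0a}=\eta_a$, and use $k_0=0$ in Schur's identity. The result is

$$R_N=\gamma^m\sum_{|S|=m}\det(k_a^i)_{i\in I,\,a\in S}\prod_{\substack{a<b\\a,b\in S}}\frac{k_b-k_a}{k_b+k_a}\ \prod_{a\in S}e_a\ (1+O(e)). \tag{10}$$

For $n\le N$ the sum is empty. For $n>N$, the monomial $e_1\cdots e_m$ dominates all others as $x\to-\infty$. Its coefficient is positive, because a generalized Vandermonde determinant with increasing positive arguments is positive. ∎

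As $R_N[U]$ is diagonal, Lemma 2 gives the kernel property stated in the Theorem.

For Eq. (1), let $u_{t_{i-1}}=y_i'$, $i=2,4,6,\dots$, be the flows of the hierarchy, normalized to multiply $e_a$ by $\exp(k_a^{i-1}t_{i-1})$. Then $\eta_a=k_a^{-1}\partial^{-1}(e_a\,\partial u/\partial e_a)$. The conserved quantities are in involution [6], which means that $y_iy_j'$ is a total derivative. Hence

$$K_{ij}=\partial^{-1}(y_iy_j'-y_jy_i') \tag{11}$$

is local, and $M_{ab}=\partial^{-1}(\eta_a\eta_b'-\eta_b\eta_a')$ obeys Eq. (8). The two lemmas give $W(N)=m(m+1)$, and $R_1=K_{24}$ is the polynomial (4). For the remaining equations, both bounds require further work.

### Sawada-Kotera equation [7, 8]

$$u_t=45u^2u_x+15uu_{xxx}+15u_xu_{xx}+u_{xxxxx}. \tag{12}$$

Eqs. (2) and (3) hold with $\varphi(k)=\exp(kx+k^5t)$ and

$$V(k_1,k_2)=\left(\frac{k_1-k_2}{k_1+k_2}\right)^2\frac{k_1^2-k_1k_2+k_2^2}{k_1^2+k_1k_2+k_2^2}. \tag{13}$$

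*Construction of the Pfaffian.* Set

$$\theta=e^{\pi\sqrt{-1}/6},\qquad p_a=\frac{\theta k_a}{\sqrt3},\qquad B_a(z)=\frac{(z-p_a)(z-\bar p_a)}{(z+p_a)(z+\bar p_a)}.$$

Let $f_z$ be $f$ with every $e_a$ replaced by $B_a(z)e_a$. The function $\psi(z)=e^{zx}f_z/f$ is the soliton wave function of the reduced BKP hierarchy [9]. It obeys

$$\psi'''+3u\psi'=z^3\psi. \tag{14}$$

With $\psi_\pm=\psi(\pm z)$, consider

$$\chi=\psi_+\psi_-,\qquad r=\psi_+'\psi_-',\qquad s=\psi_+'\psi_--\psi_+\psi_-' .$$

The function $\chi=f_zf_{-z}/f^2$ is rational and even in $z$, and equals $1$ at infinity. Its poles, at $\pm p_a$ and $\pm\bar p_a$, are simple. The relations $B_a(-z)=1/B_a(z)$ and $V(k_a,k_b)=B_b(p_a)B_b(\bar p_a)$ give

$$\operatorname*{Res}_{z=p_a}f_{-z}=\frac{2p_ak_a}{p_a-\bar p_a}\,e_af_{\bar p_a},$$

and the same formula holds with $p_a$ and $\bar p_a$ exchanged. Therefore

$$\chi=1+\sum_a\frac{2k_a\eta_a}{p_a-\bar p_a}\left(\frac{p_a^2}{z^2-p_a^2}-\frac{\bar p_a^2}{z^2-\bar p_a^2}\right),\qquad \eta_a=\frac{2e_af_{p_a}f_{\bar p_a}}{f^2}. \tag{15}$$

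Expansion at $z=\infty$ yields

$$\chi=1+\sum_{i=2,4,8,10,\dots}4\cdot3^{(1-i)/2}\sin\frac{\pi i}6\ \,y_i\,z^{-i},\qquad y_i=\sum_ak_a^i\eta_a. \tag{16}$$

The sum runs over the positive even integers not divisible by 3. It remains to show that the $y_i$ are local and that $y_iy_j'$ is a total derivative.

By Eq. (14),

$$\psi_+'\psi_-''-\psi_+''\psi_-'+z^3\chi=3z^3. \tag{17}$$

Indeed, the derivative of the left side vanishes, and its value is found at $x\to-\infty$. Dividing Eq. (17) by $\chi$ expresses $\chi$, and then $r$ and $s$, through $\rho(\pm z)$ and $\rho'(\pm z)$, where $\rho=\psi'/\psi=z+O(z^{-1})$. The Riccati equation

$$\rho''+3\rho\rho'+\rho^3+3u\rho=z^3$$

determines the expansion coefficients of $\rho$ recursively as differential polynomials. Thus the coefficients of $\chi$, $r$ and $s$ are differential polynomials, the same for all solutions. Giving $z$ weight 1 shows that $y_i$ has weight $i$.

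Eq. (14) also gives

$$\chi'''=3r'-3u\chi',\qquad s''=2z^3\chi-3us-(\psi_+'\psi_-''-\psi_+''\psi_-'),$$

$$r''=2\psi_+''\psi_-''-z^3s-6ur,\qquad(\psi_+''\psi_-'')'=-z^3s'-3ur' .$$

Introduce the symmetric operator $H=\partial^2+3u$ and the skew-symmetric operator $E=\partial^3+12u\partial+6u'$. With Eq. (17), these relations become

$$H\chi'=3r',\qquad Hs=3z^3(\chi-1),\qquad Er=-3z^3s'. \tag{18}$$

They hold on all soliton solutions, so they are identities between series of differential polynomials.

Let a tilde indicate a second spectral parameter $\tilde z$, and let $\equiv$ denote equality of coefficients modulo total derivatives. By Eq. (18),

$$\tilde r\,Er\equiv3z^3\tilde r's=z^3s\,H\tilde\chi'\equiv z^3\tilde\chi'\,Hs\equiv3z^6\chi\tilde\chi' .$$

Exchanging the parameters gives $r\,E\tilde r\equiv-3\tilde z^6\chi\tilde\chi'$. Since $E$ is skew-symmetric,

$$(z^6-\tilde z^6)\,\chi\tilde\chi'\equiv0. \tag{19}$$

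Multiplication by $z^6-\tilde z^6$ is injective on series in $z^{-1}$ and $\tilde z^{-1}$, as is seen from the highest power of $z$. Hence every $y_iy_j'$ is a total derivative.

Eq. (11) therefore defines local polynomials $K_{ij}$, and Lemma 2 applies with $\gamma=2$. Take for $I$ the first $m$ indices in Eq. (16). The weight of $R_N$ is then

$$\underbrace{2+4+8+10+14+\cdots}_{m\text{ terms}}=\lceil3m^2/2\rceil. \tag{20}$$

For example, Eq. (18) gives $y_2=u$, $y_4=Hu$ and $y_8=H(u''''+15uu''+15u^3)$. Thus $R_1$ is again the polynomial (4), while

$$R_2=y_2K_{48}-y_4K_{28}+y_8K_{24}$$

has weight 14.

*The lower bound.* Let $\zeta=\theta^2$. Three wave numbers $\zeta^{-1}\kappa,\ \kappa,\ \zeta\kappa$, in any order, will be called a **triad**. The outer two add up to $\kappa$, and their coupling coefficient (13) is infinite. This resonance lets two solitons carry three independent weak waves.

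**Lemma 3.** *If $P$ is $N$-special, then $\Gamma_n$ vanishes whenever $k_1,\dots,k_n$ contain $j$ disjoint triads and $n-j\le N$.*

*Proof.* Take $n-j$ solitons, with $e_a=\varepsilon b_a$ at the point considered. Group $2j$ of them into pairs. In a typical pair set $k_2=\zeta^2k_1(1+\varepsilon h)$, with a separate $h\ne0$ for each pair. Let the wave numbers be otherwise generic.

Within a pair, $V=C/(\varepsilon h)+O(1)$ with $C\neq0$. All other couplings stay bounded. The term of $f$ labelled by $S$ is therefore of order $\varepsilon^{|S|-j(S)}$, where $j(S)$ counts the pairs contained in $S$. The exponent equals 1 only when $S$ is a single soliton or one of the pairs. Hence

$$u^{(l)}=2\varepsilon\Big[\sum_ab_ak_a^{l+2}+\sum_{\text{pairs}}\frac{Cb_1b_2}{h}(k_1+k_2)^{l+2}\Big]+O(\varepsilon^2).$$

As $\varepsilon\to0$, the bracket becomes Eq. (5) with $j$ triads and arbitrary nonzero amplitudes. The coefficient of $\varepsilon^d$ in $P[u]=0$ gives the claim. ∎

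**Lemma 4.** *Let $g\neq0$ be a polynomial in $k_1,\dots,k_n$, possibly with parameters, that vanishes whenever three of the variables form a triad. Then*

$$\deg_kg\ge D(n)=\lfloor(n-1)^2/2\rfloor .$$

*Without parameters, there is at most one such symmetric homogeneous polynomial of degree $D(n)$, up to a factor.*

*Proof.* Both claims are trivial for $n\le2$. Let $n\geq 3$. If $g$ vanishes on all hyperplanes $k_a=\zeta k_b$, its degree is at least $n(n-1)>D(n)$.

Otherwise, restrict $g$ to a hyperplane $k_b=\kappa$, $k_a=\zeta\kappa$ on which it does not vanish. Each remaining variable completes a triad at $\zeta^{-1}\kappa$ and at $\zeta^2\kappa$. This gives $2(n-2)$ linear factors. The quotient satisfies the hypothesis in the remaining $n-2$ variables, with $\kappa$ as a parameter. Since $D(n)=D(n-2)+2(n-2)$, the bound follows by induction.

On symmetric polynomials of degree $D(n)$ the restriction is injective, because vanishing on one hyperplane implies vanishing on all. The quotient has total degree $D(n-2)$. The bound, applied to the coefficient of each power of $\kappa$, shows that it does not contain $\kappa$. Uniqueness follows by induction. ∎

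Now take $n$ and $g$ from Lemma 1. Let $j\ge0$ be the largest number of disjoint triads that can be imposed without making $g$ vanish identically. The other factors in Eq. (6) do not vanish identically on such a subspace. Hence $\tilde m=n-j\ge m$, by Lemma 3.

Since $j$ is maximal, the restricted polynomial satisfies Lemma 4 in the remaining $n-3j=\tilde m-2j$ variables. Thus

$$w\ge(\tilde m+j)(\tilde m+j+1)+D(\tilde m-2j)=\lceil3\tilde m^2/2\rceil+3j(j+1)\ge\lceil3m^2/2\rceil. \tag{21}$$

Equality requires $j=0$ and $d=n=m$. In that case $g$ is independent of $c$, symmetric, and of degree $D(m)$. It determines $P_0$, because the coefficient of $c_1\cdots c_m$ in $\Gamma_m$ is the polarization of $P_0$.

By Lemma 4, any two $N$-special polynomials of the weight (20) have a nontrivial linear combination with no part of degree $m$. This combination cannot have $d=m$, so it is zero. Part (a) is proved.

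### Bidirectional KdV equation [10]

$$u_{tt}=\beta u_{xx}+\partial(6uu_x+u_{xxx}). \tag{22}$$

The case considered in [2] is $\beta=1$. The argument covers all $\beta\ge0$. A mode has two labels, $k>0$ and $\sigma=\pm1$. Its wave is $\varphi=\exp[k(x+\nu t)]$, with $\nu=\sigma\sqrt{\beta+k^2}$.

The following standard facts about the KP hierarchy are used [11]. The function $f$ of Eq. (2), with $t_1=x$ and

$$e_a\propto\exp\sum_i(p_a^i-q_a^i)t_i,\qquad V_{ab}=\frac{(p_a-p_b)(q_a-q_b)}{(p_a-q_b)(q_a-p_b)}, \tag{23}$$

is a tau function. Its wave function is $\psi=\exp(\sum_i z^it_i)\,f_z/f$, where now $f_z$ is obtained by $e_a\to e_a(z-p_a)/(z-q_a)$. It obeys

$$\psi_{t_3}=\psi'''+3(\log f)''\psi'+\tfrac32\big[(\log f)'''+(\log f)'_{t_2}\big]\psi. \tag{24}$$

The solitons of Eq. (22) correspond to

$$p-q=k,\qquad p+q=\sqrt{-1}\,\nu/\sqrt3,\qquad t_2=-\sqrt{-3}\,t .$$

Then $f$ is annihilated by $\partial_{t_3}+\frac\beta4\partial$, and Eq. (24) becomes

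$$\psi'''+\left(\tfrac\beta4+\tfrac32u\right)\psi'+\tfrac34\left(u'+\tfrac{\sqrt{-1}}{\sqrt3}v\right)\psi=\left(z^3+\tfrac\beta4z\right)\psi. \tag{25}$$

*Construction of the determinant.* Write

$$\frac{\psi'}\psi=z+\sum_{l\ge0}\alpha_lz^{-l-1},\qquad\frac{\psi''}\psi=z^2+2\alpha_0+\sum_{l\ge0}\tilde\alpha_lz^{-l-1}.$$

By the Riccati form of Eq. (25), $\alpha_l$ and $\tilde\alpha_l$ are differential polynomials in $u$ and $v$, of weights $l+2$ and $l+3$. Their parts of highest weight are their values at $\beta=0$. Define

$$D_N=\det\Big[(\alpha_{i+l})_{0\le l<\lceil m/2\rceil}\ \Big|\ (\tilde\alpha_{i+l})_{0\le l<\lfloor m/2\rfloor}\Big]_{0\le i<m}. \tag{26}$$

On an $N$-soliton solution, $\psi$ equals $e^{zx}Q$ times a factor independent of $x$, where $Q=\sum_{i}Q_iz^i$ is monic of degree $N$. Hence $Q\psi'/\psi$ and $Q\psi''/\psi$ are polynomials in $z$, so that

$$\sum_iQ_i\alpha_{i+l}=\sum_iQ_i\tilde\alpha_{i+l}=0\qquad(l\ge0).$$

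The rows in Eq. (26) are dependent, and $D_N$ is $N$-special.

To see that its part of highest weight is nonzero, set $\beta=0$. On one soliton, to first order in $e_1$,

$$\alpha_l=-k^2q^le_1,\qquad\tilde\alpha_l=-k^2(p+q)q^le_1 .$$

The ratio $p/q=-\zeta^\sigma$ depends on $\sigma$. Thus $\alpha_{l+1}$ and $\tilde\alpha_l$, which have the same weight, have independent linear parts. It follows that all the $\alpha_l$ and $\tilde\alpha_l$ are algebraically independent. Setting $\alpha_{\lceil m/2\rceil-1}=\tilde\alpha_{m-1}=1$, and the others to zero, turns Eq. (26) into the determinant of a permutation matrix. So $D_N\ne0$. Adding the weights of its entries gives $\lfloor3m(m+2)/4\rfloor$. If real coefficients are wanted, its real or imaginary part may be used.

*The lower bound.* Let $P$ be $N$-special. As before, $P$ vanishes for all values of the $e_a$. Multiplying the wave numbers by a large common factor shows that its part of highest weight is $N$-special for $\beta=0$. It suffices, therefore, to treat homogeneous $P$ at $\beta=0$, where the couplings are

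$$V_{\sigma,\sigma}=\frac{(k_1-k_2)^2}{k_1^2+k_1k_2+k_2^2},\qquad V_{\sigma,-\sigma}=\frac{k_1^2-k_1k_2+k_2^2}{(k_1+k_2)^2}. \tag{27}$$

Supplement Eq. (5) by $v^{(l)}=\sum_a\sigma_ac_ak_a^{l+1}$. The functions $k^l$ and $\sigma k^{l+1}$ are linearly independent, so enough waves produce arbitrary values of the variables in $P_0$. Let $n$ be least such that $\Gamma_n\ne0$ for some choice of signs, with $n_\pm$ waves of each sign. The proof of Lemma 1 gives

$$\Gamma_n=c_1\cdots c_n\prod_{a<b,\ \sigma_a=\sigma_b}(k_a-k_b)^2\,g. \tag{28}$$

Two properties of $g$ are needed.

(i) *If $\sigma_a\ne\sigma_b$, then $g$ vanishes to second order at $k_a=k_b=0$.* Replace these two waves by one, with amplitude $c_a+c_b$, wave number $h$ and either sign. Then $P_0$ vanishes, since $n$ is minimal. Differentiation at $h=0$ shows that $\partial P_0/\partial u'\pm\partial P_0/\partial v=0$ there, so both derivatives vanish. Only $u'$ and $v$ vary to first order in $k_a$ and $k_b$. This proves (i).

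(ii) *Lemma 3 holds, with a triad now having sign $\sigma$ on $\zeta^{\pm1}\kappa$ and sign $-\sigma$ on $\kappa$.* Indeed, $V_{\sigma,\sigma}$ has a simple pole at the resonance, and the product of the two resonant waves has frequency $\sigma(\zeta^2+\zeta^{-2})\kappa^2=-\sigma\kappa^2$. The proof is otherwise unchanged.

**Lemma 5.** *Let a nonzero polynomial have $a$ variables of sign $+$ and $b$ of sign $-$. If it has property (i) and vanishes on all triads, its degree in these variables is at least $ab+\min(a,b)$.*

*Proof.* Assume $a,b\ge1$. If the polynomial vanishes on all $2ab$ hyperplanes $k^+=\zeta^{\pm1}k^-$, the bound holds. Otherwise, restrict it to one on which it does not vanish, with parameter $\kappa$. Each remaining variable completes a triad at one value, and (i) gives a factor $\kappa^2$. These factors have total degree $a+b$. The quotient satisfies the hypotheses with $a-1$ and $b-1$, and induction gives the bound. ∎

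Again impose a maximal number $j$ of disjoint triads, so that $\tilde m=n-j\ge m$. Let $a$ and $b$ variables of the two signs remain, with $a+b=\tilde m-2j$. Put $\delta=a-b$ and $n_+-n_-=\delta+\tau$, where $|\tau|\le j$. Eq. (28) and Lemma 5 give

$$\begin{aligned}w&\ge2n+n_+(n_+-1)+n_-(n_--1)+ab+\min(a,b)\\&=\tfrac34\tilde m(\tilde m+2)+\tfrac32j^2+\tfrac12\tau^2+\left(\tfrac14\delta^2+\delta\tau-\tfrac12|\delta|\right).\end{aligned}$$

The last bracket is at least $-(|\tau|+\frac12)^2$. Hence

$$w\ge\tfrac34\tilde m(\tilde m+2)+j(j-1)-\tfrac14\ge\tfrac34m(m+2)-\tfrac14. \tag{29}$$

Since $w$ is an integer, $w\ge\lfloor3m(m+2)/4\rfloor$. Part (b) is proved.

Because $W(N+1)>W(N)$, the determinant $D_N$ does not vanish on all $(N+1)$-soliton states. It is not claimed to be nonzero on each of them.

### Kaup-Kupershmidt equation [12]

$$u_t=180u^2u_x+30uu_{xxx}+75u_xu_{xx}+u_{xxxxx}. \tag{30}$$

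Here $u=\frac12\partial^2\log f$ and $\varphi(k)=\exp(kx+k^5t)$. One soliton has $f=1+\varphi+\varphi^2/16$. The objection raised in [2] is that the two-wave coefficients do not all vanish at equal wave numbers.

This is overcome by summing over an internal sign, which is not a quantum number of the particles. With the couplings of Eq. (27), define

$$F=\sum_{r\ge0}\frac1{r!}\sum_{k_1,\dots,k_r}\ \sum_{\sigma_1,\dots,\sigma_r=\pm1}\ \prod_i\frac{\varphi(k_i)\hat N_{k_i}}2\prod_{i<j}V_{\sigma_i,\sigma_j}(k_i,k_j),\qquad U=\tfrac12\partial^2\log F. \tag{31}$$

At equal wave numbers, $V_{\sigma,\sigma}=0$ and $V_{\sigma,-\sigma}=1/4$. Each occupied mode thus appears at most twice, and the sum is finite on every occupation-number state. All couplings lie in $[0,1]$, so $F\ge1$. The single-particle eigenvalue is $1+\varphi+\varphi^2/16$, as required.

On an $n$-soliton state, the eigenvalue of $F$ is the KP tau function (23) with $2n$ waves,

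$$p=\theta^\sigma k_a/\sqrt3,\qquad q=-\theta^{-\sigma}k_a/\sqrt3\qquad(\sigma=\pm1),$$

each with amplitude $e_a/2$. For odd $i$,

$$p^i-q^i=2\cos(\pi i/6)\,(k_a/\sqrt3)^i ,$$

which is independent of $\sigma$ and vanishes when $3$ divides $i$. For even $i$, $p^i-q^i$ is odd in $\sigma$. Hence $f$ is independent of $t_3$ and is unchanged when all even times change sign. With the even times set to zero, Eq. (24) becomes $L\psi=z^3\psi$, where

$$L=\partial^3+6u\partial+3u' .$$

This is the reduction of the CKP hierarchy that gives the hierarchy of Eq. (30) and its solitons [13, 14]. After rescaling, the time $t_i$, $i=5,7,11,13,\dots$, multiplies $e_a$ by $\exp(k_a^it_i)$, and $t_5=t$. Therefore $U$ obeys Eq. (30), and its expectation values in occupation-number states are the multi-soliton solutions. Multiple occupation by bosons only shifts the phases.

*Construction of the Pfaffian.* The hierarchy is Hamiltonian with respect to $L$, with conserved quantities in involution [15, 16]. Explicitly, $u_{t_i}=LG_i$, where $G_i$ is a homogeneous differential polynomial of weight $i-1$, and every $G_iLG_j$ is a total derivative. For example, $G_5=u''+12u^2$. Set

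$$y_i=G_i',\qquad K_{ij}=G_iG_j''-G_jG_i''-\partial^{-1}(G_iLG_j-G_jLG_i). \tag{32}$$

These are local, of weights $i$ and $i+j$, and

$$K_{ij}'=y_iy_j'-y_jy_i'-6u\,(G_iy_j-G_jy_i). \tag{33}$$

On series without constant term, $L$ can be inverted order by order, and its inverse preserves divisibility by $e_a$. Since $u_{t_i}=\sum_ak_a^ie_a\,\partial u/\partial e_a$,

$$G_i=\sum_ak_a^ih_a,\qquad h_a=L^{-1}\Big(e_a\frac{\partial u}{\partial e_a}\Big)=\frac{e_a}{2k_a}\,(1+O(e)).$$

Eqs. (7) and (8) follow, with $\gamma=\frac12$, $\eta_a=h_a'$ and

$$M_{ab}=\partial^{-1}\big[\eta_a\eta_b'-\eta_b\eta_a'-6u(h_a\eta_b-h_b\eta_a)\big].$$

Take for $I$ the first $m$ of the numbers $5,7,11,13,\dots$. Each exceeds the corresponding term of Eq. (20) by 3. Lemma 2 gives $R_N$, with weight $\lceil3m^2/2\rceil+3m$ and the stated kernel.

*The lower bound.* In the proof of Lemma 3, a resonant pair of solitons now supplies two resonant pairs of KP waves, with signs $(+,+)$ and $(-,-)$. These two pairs are disjoint, so the count of powers of $\varepsilon$ is unchanged. Their contributions are equal, so they do not cancel. Thus Lemma 3, and with it Eq. (21), holds for Eq. (30). Part (c) is proved. The exact value of $W(N)$ within these bounds is not determined here.

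---

Several ingredients above come from earlier work. The representation (3) and the special polynomials for a single soliton are due to Zarmi [2, 3], who later treated the KP and sine-Gordon equations [17]. The Kaup-Kupershmidt tau function is known [13], and Eq. (31) is its operator form. No novelty is claimed for the KdV example, where determinants of weight $m(m+1)$ are implicit in Marchenko's moment description of reflectionless potentials [18]. Eq. (18) is a form of the known recursion relation of the Sawada-Kotera hierarchy [15], and Eq. (26) is the classical test for rational functions with a common denominator.

Soliton resonance in one dimension was studied by Hirota and Ito [19]. Vanishing on triads is a "wheel condition" in the sense of Feigin, Jimbo, Miwa and Mukhin [20], and the specialization argument in Lemmas 4 and 5 is customary in that subject. The terms of Eq. (20) form the smallest partition with $m$ parts allowed in Capparelli's identity [21]. This suggested the Pfaffian, but it is not used in the proof. The stationary equations of a hierarchy also hold on $N$-soliton solutions, but their coefficients depend on the wave numbers, so they are not special polynomials. To my knowledge, the weights in the Theorem have not been found before for $N\ge2$.

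Finally, the Theorem has a consequence for perturbed equations. A term $P[u]$ added to Eq. (12) leaves all solutions with at most $N$ solitons unchanged exactly when $P$ is $N$-special. No such perturbation exists below weight $\lceil3(N+1)^2/2\rceil$. At that weight the only ones are the multiples of $R_N$, and they affect every solution with more solitons. Equivalently, a differential polynomial identity of weight $w$ is established by checking it on $N$-soliton solutions of Eq. (12) whenever $w<\lceil3(N+1)^2/2\rceil$, and this threshold cannot be raised.
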